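\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.1cm]{geometry}
\usepackage{hyperref}

\title[Discrepancy by repeated averaging]{Discrepancy of almost linearly repetitive Delone sets by repeated averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\Crep}{C_{\mathrm{rep}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
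\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the discrepancy bound of Smilansky and Solomon for $\varepsilon$-linearly repetitive Delone sets. The counting measure is averaged over larger and larger cubes, and each average contracts the oscillation of the previous one. No partitions into boxes and no tower systems are needed. The proof covers every $\varepsilon$ below half the minimal distance of the set, and an example shows that the bound can fail for all other values.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Linear repetitivity forces the points of a Delone set to be evenly distributed: the number of points in a large box is proportional to its volume, up to an error that is smaller by a power of the width. This was discovered by Lagarias and Pleasants \cite{LP}, and it underlies the rectifiability of linearly repetitive sets \cite{ACG}. Smilansky and Solomon \cite{SS1} carried the estimate over to sets of infinite local complexity, whose patches recur only approximately. The purpose of this note is to give a simpler proof of their theorem.

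We equip $\R^d$ with the sup-norm $\norm{\cdot}$, so that the closed ball $B(\xx,t)$ is a cube of side $2t$. A set $\Lambda\subset\R^d$ is \emph{Delone} if its \emph{minimal distance} and its \emph{covering radius},
\[
r_\Lambda=\inf\{\norm{\pp-\qq} : \pp,\qq\in\Lambda,\ \pp\ne\qq\},\qquad
R_\Lambda=\sup_{\xx\in\R^d}\,\inf_{\pp\in\Lambda}\norm{\xx-\pp},
\]
are positive and finite. As in \cite{SS1} we rescale so that $R_\Lambda=1$, and then $r_\Lambda\le2$. An \emph{$r$-patch} is a set $\Lambda\cap B(\pp,r)$ with $\pp\in\Lambda$. A finite set $P'$ is an \emph{$\varepsilon$-copy} of a finite set $P$ if, for some $\vv\in\R^d$, each point of $P+\vv$ lies within distance $\varepsilon$ of $P'$ and each point of $P'$ lies within distance $\varepsilon$ of $P+\vv$.

\begin{definition}[\cite{SS1}]
A Delone set is \emph{$\varepsilon$-linearly repetitive} if there is a constant $\Crep\ge1$ such that, for all $r>0$, each $r$-patch has an $\varepsilon$-copy inside each $(\Crep r)$-patch. When this holds for all $\varepsilon>0$ the set is called \emph{almost linearly repetitive}.
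\end{definition}

Ergodic theorems under hypotheses of this kind appear in \cite{DL}, \cite{FR} and \cite{BHP}, and the role of discrepancy in comparing Delone sets with lattices is surveyed in \cite{SS2}.

By a \emph{box} we mean a product $B$ of $d$ compact intervals of positive length. Its \emph{width} $\ell(B)$ is the length of its shortest side. We write $N_\Lambda(A)=\#(\Lambda\cap A)$. The following is the main result of \cite{SS1}, where it is Theorem 1.2.

\begin{thm}\label{thm:main}
Suppose that the Delone set $\Lambda\subset\R^d$ is $\varepsilon$-linearly repetitive for one value $\varepsilon<r_\Lambda/2$. Then there are $\mu,\alpha>0$ and $0<\delta<1/2$ such that all boxes $B$ with $\ell(B)\ge1$ satisfy
\begin{equation}\label{eq:main}
\abs{N_\Lambda(B)-\mu\cdot\vol(B)}\le\alpha\cdot\frac{\vol(B)}{\ell(B)^{\delta}}.
\end{equation}
Here $\delta$ depends only on $d$ and $\Crep$, and $\alpha$ only on $d$, $\Crep$ and $r_\Lambda$.
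\end{thm}

\begin{remark}\label{rem:statement}
The statement printed in \cite{SS1} allows all boxes and all $\varepsilon<r_\Lambda$. Both points need correction. First, \eqref{eq:main} fails for a sufficiently small cube around a point of $\Lambda$, so the width must be bounded below. Any positive bound can replace $1$ at the cost of changing $\alpha$, because $N_\Lambda(B)=O(\vol(B))$ for such boxes. Second, the threshold for $\varepsilon$ must be the packing radius $r_\Lambda/2$ and not the minimal distance, as the next proposition shows. Neither correction affects the conclusions of \cite{SS1} about almost linear repetitivity.
\end{remark}

\begin{prop}\label{prop:sharp}
For every $d\ge1$ there is a Delone set $\Lambda\subset\R^d$ that is $\varepsilon$-linearly repetitive for all $\varepsilon\ge r_\Lambda/2$, but for which $N_\Lambda(B)/\vol(B)$ has no limit as $\ell(B)\to\infty$.
\end{prop}

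We know of two earlier routes to estimates like \eqref{eq:main}. The one in \cite{LP} and \cite{SS1} follows the upper and lower densities of boxes with sides between $t$ and $2t$. A nearly extremal box is copied into a larger box, and since the position of the copy cannot be prescribed, the region around it has to be cut into boxes of the same family. One shows that the two densities have limits, that the limits agree, and that the gap contracts. Further subdivisions then compare each scale with the limit and pass to general boxes. The second route, due to Aliste-Prieto and Coronel \cite{AC}, assumes finite local complexity. It constructs a tower system on the hull and estimates the mixing rate of an associated Markov chain.

Our proof works with functions of a point instead of functions of a box. Let $f_0(\xx)$ be the density of $\Lambda$ in $B(\xx,1)$, and let $f_{n+1}(\xx)$ be the mean of $f_n$ over $B(\xx,K^{n+1})$, where $K$ is a large constant. The ranges of these functions lie in nested intervals, which provides $\mu$ at once. By repetitivity, any two cubes of radius $K^{n+1}$ contain subcubes of radius $K^n$ on which the values of $f_n$ can be compared. On the rest of the two cubes we use only the pointwise bounds on $f_n$. These can be integrated over a region of any shape, so nothing has to be cut. The result is a single inequality for the oscillation of $f_n$, and the theorem follows from it.

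The idea of gaining a fixed factor from one scale to the next belongs to \cite{LP}. The way we gain it is Doeblin's classical argument for Markov chains, in the two-point form of Dobrushin \cite{D}; Markov chains were brought to this problem in \cite{AC}. Convolving many normalized indicator functions is a standard way to build bump functions \cite[\S1.3]{H}, and smoothing is a familiar tool in discrepancy problems, see for example \cite{ST}. What is added here is the observation that, after repeated averaging, Doeblin's argument applies directly in $\R^d$.

The whole proof of Theorem \ref{thm:main} is in \S\ref{sec:proof}, and Proposition \ref{prop:sharp} is proved in \S\ref{sec:sharp}. The last two sections are supplements, which apply the same method to unions of cubes and to weight distributions.

\begin{remark}
Rectifiability follows as in \cite{SS1}. The criterion of Burago and Kleiner (\cite{BK} for $d=2$, \cite{ACG} for $d\ge2$) says that $\Lambda$ is biLipschitz equivalent to $\Z^d$ if, for some $\mu>0$, the numbers $\sup_{\xx}\abs{N_\Lambda(B(\xx,2^k))/\vol(B(\xx,2^k))-\mu}$ are summable over $k\ge1$. By \eqref{eq:main} they are $O(2^{-k\delta})$.
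\end{remark}

\section{Repeated averaging for almost linear repetitivity}\label{sec:proof}
Let $\Lambda$ be as in Theorem \ref{thm:main}, so that in particular $\varepsilon<1$. All constants in this section depend only on $d$, $\Crep$ and $r_\Lambda$. Define $K$, $\theta$ and $\gamma$ by
\[
K=8\Crep,\qquad \theta=K^{-d},\qquad K^{-\gamma}=1-\theta/2 .
\]
Since $K\ge8$ we have $0<\gamma<1/2$. Denote the density of $\Lambda$ in a cube by
\[
h_t(\zz)=\frac{N_\Lambda(B(\zz,t))}{(2t)^d}.
\]
Repetitivity is used only in the following lemma.

\begin{lem}\label{lem:copy}
For all $t\ge1$ and $\xx,\yy\in\R^d$ there is $\vv\in\R^d$ such that $B(\xx+\vv,t)\subset B(\yy,Kt)$ and
\begin{equation}\label{eq:copy}
h_t(\zz)\le h_t(\zz+\vv)+C_1/t\qquad\text{for all }\zz\in B(\xx,2t).
\end{equation}
\end{lem}

\begin{proof}
Choose $\pp,\qq\in\Lambda$ within distance $1$ of $\xx,\yy$, respectively. The patch $P=\Lambda\cap B(\pp,4t)$ has an $\varepsilon$-copy in $\Lambda\cap B(\qq,4\Crep t)$. So there are a vector $\vv$ and a map $\iota:P\to\Lambda\cap B(\qq,4\Crep t)$ with $\norm{\iota(\uu)-\uu-\vv}\le\varepsilon$ for all $\uu\in P$. This map is injective because $2\varepsilon<r_\Lambda$. Taking $\uu=\pp$ gives $\norm{\xx+\vv-\yy}\le4\Crep t+3\le(K-1)t$, which is the required inclusion.

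If $\zz\in B(\xx,2t)$, then $\Lambda\cap B(\zz,t-\varepsilon)$ is contained in $P$, and $\iota$ maps it into $\Lambda\cap B(\zz+\vv,t)$. The remaining shell $B(\zz,t)\smallsetminus B(\zz,t-\varepsilon)$ is covered by $O(t^{d-1})$ unit cubes, so it contains $O(t^{d-1})$ points of $\Lambda$. Dividing by $(2t)^d$ gives \eqref{eq:copy}.
\end{proof}

Let $\chi_t=(2t)^{-d}\mathbf 1_{B(0,t)}$, and regard $N_\Lambda$ as a measure, so that $h_t=\chi_t*N_\Lambda$. The repeated averages described in the introduction are
\[
f_n=\chi_{K^n}*\cdots*\chi_K*\chi_1*N_\Lambda,\qquad n\ge0 .
\]

\begin{lem}\label{lem:decay}
There is $\mu>0$ such that $\abs{f_n(\xx)-\mu}\le C_2K^{-\gamma n}$ for all $n\ge0$ and $\xx\in\R^d$.
\end{lem}

\begin{proof}
The function $f_0=h_1$ is bounded and is at least $2^{-d}$, and each value of $f_{n+1}$ is a mean of values of $f_n$. Hence the intervals $[\inf f_n,\sup f_n]$ are nested and have a common point $\mu>0$. It remains to bound their lengths $\omega_n$.

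Fix $\xx,\yy\in\R^d$, put $t=K^n$, and take $\vv$ from Lemma \ref{lem:copy}. Convolutions commute, so $f_n$ is an average of translates of $h_t$ by vectors of norm at most $\sum_{j<n}K^j\le t$. Averaging \eqref{eq:copy} therefore gives
\begin{equation}\label{eq:copy2}
f_n(\zz)\le f_n(\zz+\vv)+C_1/t\qquad\text{for all }\zz\in B(\xx,t).
\end{equation}
Now $f_{n+1}(\xx)$ and $f_{n+1}(\yy)$ are the means of $f_n$ over $B(\xx,Kt)$ and $B(\yy,Kt)$. The subcubes $B(\xx,t)$ and $B(\xx+\vv,t)$ occupy the proportion $\theta$ of these cubes. By \eqref{eq:copy2}, the mean of $f_n$ over the first subcube exceeds its mean over the second by at most $C_1/t$. The means over the two complementary regions differ by at most $\omega_n$. Thus $f_{n+1}(\xx)-f_{n+1}(\yy)\le\theta C_1/t+(1-\theta)\omega_n$. As $\xx$ and $\yy$ are arbitrary and $1/t\le t^{-\gamma}$,
\[
\omega_{n+1}\le(1-\theta)\,\omega_n+\theta\,C_1K^{-\gamma n}.
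\]
Put $C_2=\max\{\omega_0,2C_1\}$. Since $(1-\theta)+\theta/2=K^{-\gamma}$, induction gives $\omega_n\le C_2K^{-\gamma n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell=\ell(B)\ge1$, and choose $t=K^n$ with $t\le\sqrt\ell<Kt$. Let $B^+$ and $B^-$ be obtained by moving every face of $B$ a distance $2t$ outwards and inwards, respectively, where $B^-$ may be empty. The function $f_n$ is a sum of probability densities, one for each $\pp\in\Lambda$, and the density belonging to $\pp$ is supported in $B(\pp,2t)$. Therefore
\[
\int_{B^-}f_n\le N_\Lambda(B)\le\int_{B^+}f_n .
\]
We have $\vol(B^\pm)=(1+O(t/\ell))\vol(B)$, and $f_n=\mu+O(t^{-\gamma})$ by Lemma \ref{lem:decay}. Hence
\[
\abs{\frac{N_\Lambda(B)}{\vol(B)}-\mu}=O\left(t^{-\gamma}+t/\ell\right)=O\big(\ell^{-\gamma/2}\big),
\]
which is \eqref{eq:main} with $\delta=\gamma/2$.
\end{proof}

\section{The range of $\varepsilon$ cannot be enlarged}\label{sec:sharp}
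When $\varepsilon\ge r_\Lambda/2$, two points of a patch can be matched with the same point of an $\varepsilon$-copy. The copy may then have a different density.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\Lambda_1=\Z\smallsetminus\{3,6,9,\dots\}$ and $\Lambda=\Lambda_1\times\Z^{d-1}$. Then $r_\Lambda=R_\Lambda=1$. The density of $\Lambda$ in large cubes tends to $1$ in the half-space $x_1<0$ and to $2/3$ in the half-space $x_1>0$. We claim that any two $r$-patches of $\Lambda$ are $\frac12$-copies of each other, so that $\Crep=1$ works for every $\varepsilon\ge\frac12$. Patches of $\Lambda$ are products, so it suffices to prove the claim for $\Lambda_1$.

Let $x\in\Lambda_1$ and $n=\lfloor r\rfloor$. The integers $x-n$ and $x+n$ cannot both be positive multiples of $3$, for then $x$ would be one too. Also, no two consecutive integers are missing from $\Lambda_1$. So every $r$-patch has diameter $2n-1$ or $2n$. Given two $r$-patches, translate them to sets $P,P'\subset\Z$ with least element $0$ and greatest elements $m,m'$, labeled so that $m\le m'\le m+1$.

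Each of the numbers $\frac12,\frac32,\dots,m'+\frac12$ is at distance $\frac12$ from $P'$, and these numbers include all of $P+\frac12$. Each of the numbers $0,1,\dots,m+1$ is at distance $\frac12$ from $P+\frac12$, and these numbers include all of $P'$. This proves the claim.
\end{proof}

\section{Unions of cubes without dyadic decompositions}\label{sec:unions}
For the application to multiscale substitution tilings, \cite[Theorem 4.2]{SS1} extends \eqref{eq:main} to unions of cubes, by means of a decomposition lemma of Laczkovich \cite{L}. Lemma \ref{lem:decay} gives such an extension directly. We keep the assumptions and notation of \S\ref{sec:proof}, and write $\area$ for surface area.

\begin{thm}\label{thm:unions}
There is $\beta>0$ such that every non-empty finite union $U$ of cubes $\zz+[0,1)^d$, $\zz\in\Z^d$, satisfies
\[
\abs{N_\Lambda(U)-\mu\cdot\vol(U)}\le\beta\cdot\vol(U)^{1-\gamma}\area(U)^{\gamma}.
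\]
\end{thm}

If $U$ lies in a cube $B$, then $\vol(U)\le\ell(B)\area(U)$. The right-hand side is then at most $\beta\,\ell(B)^{1-\delta}\area(U)$, which is the form of the bound in \cite{SS1}.

\begin{proof}
Translating in one coordinate at a time shows that $\vol(U\triangle(U+\vv))\le\norm{\vv}\area(U)$. Hence $\abs{\int_U(g-\chi_s*g)}\le s\,\area(U)\sup\abs{g}$ for every bounded measurable $g$. With $g=f_k-\mu$ and $s=K^{k+1}$, Lemma \ref{lem:decay} gives
\[
\abs{\int_U(f_k-f_{k+1})}\le C_2K\cdot K^{(1-\gamma)k}\area(U).
\]
Moreover $N_\Lambda(U)-\int_Uf_0=O(\area(U))$, since only points within distance $1$ of $\partial U$ contribute to this difference. Summing over $k<n$ and applying Lemma \ref{lem:decay} to $f_n$, we get
\[
\abs{N_\Lambda(U)-\mu\cdot\vol(U)}=O\left(t^{1-\gamma}\area(U)+t^{-\gamma}\vol(U)\right),\qquad t=K^n .
\]
Since $\area(U)\le2d\,\vol(U)$, we can choose $n\ge0$ with $t\le2d\,\vol(U)/\area(U)<Kt$, and the theorem follows.
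\end{proof}

\section{Repeated averaging for weight distributions}\label{sec:weights}
In \cite{LP} and \cite{SS1} the counting function is treated as an instance of a weight distribution, which is only approximately additive. Our method extends to these, because they can be approximated by measures. It is enough to consider real values. Let $w$ be defined on all boxes of width at least $t_0\ge1$, and assume the following, with constants that may depend on $w$.
\begin{itemize}
\item[(a)] $w(B)=O(\vol(B))$.
\item[(b)] Lemma \ref{lem:copy} holds for $t\ge t_0$ with $w(B(\zz,t))/(2t)^d$ in place of $h_t(\zz)$.
\item[(c)] $w(B)=\sum_jw(B_j)+O\big(\sum_j\area(B_j)\big)$ whenever $B$ is cut into finitely many boxes $B_j$ of width at least $t_0$.
\end{itemize}
Conditions (a) and (c) are those of \cite[Definition 2.1]{SS1}. Condition (b) holds if corresponding sub-boxes of a patch and of its copy have weights that differ by $O(\area)$, which is how the remaining axiom is applied in the proof of \cite[Theorem 2.2]{SS1}. For exact copies the passage to sub-boxes is automatic. For $\varepsilon$-copies points may cross the faces of a sub-box, so we keep (b) as an explicit hypothesis.

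\begin{prop}
Under {\rm(a)--(c)} there is $\mu_w\in\R$ such that
\[
w(B)/\vol(B)=\mu_w+O\big(\ell(B)^{-\gamma/2}\big).
\]
\end{prop}

\begin{proof}
Fix $k_0$ with $2^{k_0}\ge t_0$. For $k\ge k_0$, let $w_k$ be the function equal to $w(Q)/\vol(Q)$ on each dyadic cube $Q$ of side $2^k$, and let $E_k$ be the operator that replaces a function by its mean on each of these cubes. By (c) we have $w_k-E_kw_{k-1}=O(2^{-k})$, so
\[
g=w_{k_0}+\sum_{k>k_0}(w_k-E_kw_{k-1})
\]
is a bounded function. When $E_j$ is applied, the terms with $k\le j$ telescope, and we get $E_jg=w_j+O(2^{-j})$.

Let $B$ be a box of large width $\ell$, and choose $s=2^j$ with $s\le\sqrt\ell<2s$. Cut $B$ along those hyperplanes of the grid $s\Z^d$ that are at distance at least $s$ from both parallel faces of $B$. All pieces have sides in $[s,2s]$, and those that are not dyadic cubes of side $s$ fill a proportion $O(s/\ell)$ of $B$. So (a) and (c) give
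\begin{equation}\label{eq:approx}
w(B)=\int_Bg+O\big(\ell^{-1/2}\vol(B)\big).
\end{equation}
For boxes of bounded width this is immediate from (a).

After adding a multiple of the volume to $w$, we may assume that $g\ge1$. By (b) and \eqref{eq:approx}, the measure $g\,d\xx$ satisfies Lemma \ref{lem:copy} with error $O(t^{-1/2})$; for $t<t_0$ take $\vv=\yy-\xx$. The rest of \S\ref{sec:proof} uses only that the measure is positive, that $f_0$ lies between two positive constants, and that this error is $O(t^{-\gamma})$. Hence \eqref{eq:main} holds for $g\,d\xx$ with $\delta=\gamma/2$, and \eqref{eq:approx} transfers it to $w$.
\end{proof}

\end{document}
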